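# A second length scale, and no spanning transition, in the 2d Random Field Ising Model at T = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the ground-state domains of the square-lattice random field Ising model with Gaussian fields of standard deviation $\sigma$. At weak disorder a domain spans the periodic $L\times L$ system with high probability for all $L$ up to $\exp(c\sigma^{-10/3})$, far beyond the length $\exp(\Theta(\sigma^{-4/3}))$ at which the magnetization is lost. For every $\sigma>0$, spanning stops beyond $\xi^{C(1+\sigma^{-2})}$, where $\xi$ is the magnetic decay length, and the percolation threshold field is strictly positive. The results are compared with the transitions reported in numerical studies.

---

Two dimensions are the marginal case for the effect of random fields on a ferromagnet. Imry and Ma [1] predicted that arbitrarily weak fields destroy the order, and Aizenman and Wehr [2] proved it. The influence of a boundary on the Random Field Ising Model (RFIM) is now known to decay exponentially [3,4]. Ding and Wirth [5] showed that at $T=0$ this influence is first lost at the length $\exp(\Theta(\sigma^{-4/3}))$. They asked whether the length governing the exponential decay has the same form. The best bound we know of for it is doubly exponential in $\sigma^{-2}$ [6].

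Exact ground states have nevertheless repeatedly shown signs of a transition. Frontera and Vives [7] extrapolated data on periodic lattices to $\sigma_c=0.64\pm0.08$. The results above exclude a magnetic transition, but they leave open a geometric one, below which a single domain spans the system. Such a transition was reported at $\sigma=1.65\pm0.05$ by Seppälä and Alava [8], supported in Ref. [9] and questioned in Ref. [10]. Here we prove that it does not exist either. We also show that the model imitates it over an enormous range of sizes. The reason is that spanning can fail only if macroscopic domain walls touch, and touching costs a factor $e^{-c/\sigma^2}$ at each of about $\sigma^{-4/3}$ length scales.

The Hamiltonian is $\mathcal H=-\sum_{\rm n.n.}S_iS_j-\sum_i h_iS_i$, with $S_i=\pm1$ and independent centred Gaussian fields of variance $\sigma^2$. A *domain* is a maximal set of equal spins connected by nearest-neighbour bonds. Let $\Pi_L(\sigma)$ be the probability that some ground-state domain winds around the $L\times L$ torus.

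Write $\Lambda_r(i)$ for the square of radius $r$ around $i$, and $\Lambda_r=\Lambda_r(0)$. Write $S^\pm_X$ for the ground states in $X$ with $\pm$ boundary spins. Let $b(r)$ be the probability that $S^+_{\Lambda_r}$ and $S^-_{\Lambda_r}$ differ at the origin. We define $\xi=\xi(\sigma)$ as the smallest number $\ge2$ such that
$$b(r)\le e^{1-r/\xi}\quad\text{for all } r .$$
It is finite for every $\sigma>0$ [3,4]. The letters $c,C$ denote positive universal constants.

**Theorem.**

*(a) There is $\sigma_0>0$ such that for $\sigma\le\sigma_0$ and $3\le L\le\exp(c\sigma^{-10/3})$,*
$$\Pi_L(\sigma)\ge1-e^{-c/\sigma^2}.$$

*(b) Let $\sigma>0$ and $\ell=\xi^{C(1+\sigma^{-2})}$. On $\mathbb Z^2$, and on any torus with $L>2r$, the domain of a given site reaches distance $r$ with probability at most $Ce^{-r/\ell}$. This remains true when a uniform field $|H|\le\sigma/\ell$ is added. In particular $\Pi_L(\sigma)\le CL^2e^{-L/3\ell}$.*

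If $L_p$ is the first size at which $\Pi_L<1/2$, then for $\sigma\le\sigma_0$
$$c\,\sigma^{-10/3}\le\ln L_p\le C\,\sigma^{-2}\ln\xi. \tag{1}$$
The two sides have the same order if $\ln\xi=O(\sigma^{-4/3})$. We neither prove nor assume this estimate on $\xi$.

We use some standard facts. Finite-volume ground states are almost surely unique. The restriction of a ground state to a subset is the ground state there for the surrounding spins. Ground states increase with the fields and with the boundary spins, so Harris's inequality applies to them.

For a set of sites $X$, let $h(X)=\sum_{i\in X}h_i$. Let $|\partial X|$ be the number of bonds leaving $X$, and $N(X)$ the number of unsatisfied bonds inside $X$. The dual edges across unsatisfied bonds form the *walls*. Comparing a ground state with the average of the two states that are constant on $X$ gives
$$2N(X)\le|\partial X|+\sum_{i\in X}S_ih_i. \tag{2}$$

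Next, let $S,S'$ be ground states in the same region for fields $h,h'$, and let $D=\{S=+,\,S'=-\}$. Flipping a nonempty $X\subset D$ raises both energies. Adding the two changes gives
$$h'(X)-h(X)<2\,\#\{\text{bonds between }X\text{ and }D\setminus X\}. \tag{3}$$
In particular, lowering one field can only flip a connected set of $+$ spins containing that site.

We also triangulate the lattice by joining a new vertex at the centre of each plaquette to its four corners, and we give these *centres* signs. A path of one sign will mean a path in this triangulation. When all centres are $-$, the $+$ paths are those lying in $+$ domains.

We begin the proof of (a) with two estimates on the fields. The first is Proposition 2.2 of Ref. [5], with the extension to connected sets given there. Arbitrary sets follow by adding components. It goes back to Refs. [11,12].

**Lemma 1.** *There is $C_0$ such that, with probability at least $1-2e^{-u^2/2}$, all subsets $X$ of a square of side $r\ge3$ satisfy $|h(X)|\le\sigma\,[C_0(\ln r)^{3/4}+u]\,|\partial X|$.*

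Call $X$ a *staircase* of a square $Q$ if, together with each site, it contains all sites of $Q$ above it and to its right. The next bound adapts the multiscale construction of Refs. [5,11,12].

**Lemma 2.** *If $Q$ has large side $a$, the expected maximum of $h(X)$ over its staircases is at least $c\sigma a(\ln a)^{3/4}$.*

*Proof.* Take $\sigma=1$. A nonincreasing function $\varphi$ on $[0,a]$ defines the staircase $X_\varphi=\{(i,j)\in Q:j>\varphi(i)\}$. Fix a large even integer $J$, and put
$$n=\lfloor\ln a/(2\ln J)\rfloor,\qquad \delta=1/(4\sqrt n),\qquad a_k=aJ^{-k}.$$

Start from $\varphi_0(x)=a-x$. At step $k\le n$, divide $[0,a]$ into intervals of length $a_k$. Call an interval admissible if the slope of $\varphi_{k-1}$ on it is within $1/2$ of $-1$. Obtain $\varphi_k$ by adding tents of slopes $\pm\delta$ on any chosen set of admissible intervals.

All slopes stay negative. The derivatives of the tents are orthogonal, so $\int(\varphi_k'+1)^2\le n\delta^2a=a/16$. Hence at least three quarters of the intervals are admissible at every step.

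Let $v_k$ be the minimum, over all possible $\varphi_k$, of the expected maximum of $h(X_{\varphi_n})-h(X_{\varphi_k})$ over the remaining steps. The tents of step $k$ are disjoint, and each covers at least $\delta a_k^2/8$ sites. The best choice at that step alone therefore gains at least $c\sqrt\delta\,a$ on average.

The later steps affect at most $2a\delta a_k/J$ sites. For each choice at step $k$, their maximal gain is thus a Lipschitz function of the fields with constant $(2a\delta a_k/J)^{1/2}$. There are at most $2^{J^k}$ choices. By Gaussian concentration, the largest shortfall of these gains below their means has expectation at most $2a\sqrt{\delta/J}$. For $J$ large,
$$v_{k-1}\ge v_k+c\sqrt\delta\,a-2a\sqrt{\delta/J}\ge v_k+\tfrac c2\sqrt\delta\,a .$$
Since $v_n=0$, we get $v_0\ge c'an^{3/4}$. ∎

Let $\varepsilon$ be a small universal constant, fixed in the next proof, and define $R$ by
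$$C_0\sigma(\ln 10R)^{3/4}=\varepsilon/2 .$$

**Lemma 3.** *For $\sigma\le\sigma_0$, the probability that four edge-disjoint wall paths join a given plaquette to distance $R$ is at most $\exp(-c\sigma^{-10/3})$.*

*Proof.* Put the origin at the centre of the plaquette, and measure distances in the maximum norm. Fix an integer $r\in[\sqrt R,R]$. Let $\rho=\lceil\varepsilon^2r\rceil$, and let $A$ be the annulus of sites at distances between $\rho$ and $r$. We construct an event, depending only on the fields in $A$, on which four such paths cannot cross $A$. Until $\varepsilon$ is fixed, constants do not depend on it.

Let $w=\lceil C_1\varepsilon r\rceil$, with $C_1$ chosen below. The lines $x=\pm w$ and $y=\pm w$ cut $A$ into a central part, four strips along the axes, and four corner squares. Put $k=\lceil1/\varepsilon\rceil$. We require the following.

1. Every $X\subset A$ satisfies $|h(X)|\le\varepsilon|\partial X|$.
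2. The same holds on the lattices of horizontal and of vertical blocks of $k$ consecutive sites, with block fields $h(\text{block})/\sqrt k$. Also $|h_i|\le\varepsilon/k$ throughout $A$.
3. Each corner square $Q$ satisfies $|h(Q)|\le\varepsilon^2r$.
4. The upper right square has staircases $X_\pm$ with $\pm h(X_\pm)\ge c_1\varepsilon r$.

We use Lemma 1, Lemma 2 and Gaussian concentration, together with $\ln r=O(\sigma^{-4/3})$. They show that, for a universal $c_1$, these conditions fail with probability at most $e^{-c(\varepsilon)/\sigma^2}$ once $\sigma$ is small.

Condition 2 improves on condition 1 for flat sets. Suppose $X$ lies in a strip and has $P_\parallel$ boundary bonds parallel to the strip and $P_\perp$ perpendicular to it. Use blocks parallel to the strip. At most $P_\parallel$ blocks are partly covered by $X$. The fully covered ones form a set of perimeter at most $P_\perp/k+3P_\parallel$ in the block lattice. Therefore
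$$|h(X)|\le C(\varepsilon^{3/2}P_\perp+\varepsilon^{1/2}P_\parallel). \tag{4}$$

Now suppose that four edge-disjoint wall paths cross $A$. For any $X\subset A$, condition 1 applied to its $+$ and $-$ parts gives
$$\Big|\sum_{i\in X}S_ih_i\Big|\le\varepsilon\,(2N(X)+|\partial X|). \tag{5}$$
As $|\partial A|=8r+8\rho$, Eqs. (2) and (5) yield $N(A)\le4r+C\varepsilon r$.

Each path has length at least $r-\rho$, so each has length at most $r+C\varepsilon r$. A crossing through the point $(x,y)$ has length at least $r-2\rho+\min(|x|,|y|)$. We can therefore choose $C_1$ so that all four paths stay at distance less than $w$ from the axes.

On each path, mark one edge leading from distance $j$ to $j+1$, for every $\rho\le j<r$. This marks $4(r-\rho)$ unsatisfied bonds and leaves at most $C\varepsilon r$ unmarked. We estimate $\sum S_ih_i$ on each part of $A$.

- The central part has perimeter at most $C\varepsilon r$ and contains at most $C\varepsilon r$ unsatisfied bonds. By (5) it contributes $O(\varepsilon^2r)$.
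- In a strip, all marked bonds are perpendicular to the strip. Its $+$ and $-$ parts thus have $P_\parallel\le C\varepsilon r$ and $P_\perp\le Cr$. By (4) it contributes $O(\varepsilon^{3/2}r)$.
- A corner square $Q$ has no marked bonds, so $N(Q)\le C\varepsilon r$. It therefore has constant rows and constant columns, all of one sign $\theta$. Let $Y$ be the set of its sites of sign $-\theta$. Every row or column meeting $Y$ contains an unsatisfied bond, so $|\partial Y|\le3N(Q)$. The same bound holds for the intersection of $Y$ with a staircase. Hence $\sum_XS_ih_i=\theta h(X)+O(\varepsilon^2r)$ when $X$ is $Q$ or a staircase.

Remove from $A$ the staircase $X_\theta$ of the upper right square, and call the remainder $\Delta$. By conditions 3 and 4,
$$\sum_{i\in\Delta}S_ih_i\le C\varepsilon^{3/2}r-c_1\varepsilon r .$$
On the other hand, $|\partial\Delta|=|\partial A|$, and $\Delta$ contains all the marked bonds. So (2) gives
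$$\sum_{i\in\Delta}S_ih_i\ge8(r-\rho)-8r-8\rho\ge-32\varepsilon^2r .$$
These bounds contradict each other for small $\varepsilon$, which we now fix.

There are at least $c\ln R\ge c'\sigma^{-4/3}$ disjoint annuli of this kind. Their events are independent, and all of them must fail for the four paths to exist. ∎

*Proof of part (a).* Let first $L<10R$. Apply Lemma 1 with $u=\varepsilon/2\sigma$ to the torus cut open into a square. Except with probability $e^{-c/\sigma^2}$, Eq. (2) for the whole torus gives $2N\le\varepsilon(2N+4L)$. Thus $N<L$, some row is constant, and its domain winds.

Let now $L\ge10R$, and suppose that no domain winds. In a triangulated torus one of the two signs always winds. Indeed, a winding interface has paths of both signs beside it. If no interface winds, the region outside all of them has one sign and winds.

It follows that $+$ does not wind when all centres are $-$, and that it does when all are $+$. Switching the centres one at a time, we find a configuration and a centre $p$ such that $+$ winds exactly when $p$ is $+$. The winding cycle passes through $p$ and cannot be rerouted around it. So the corners of its plaquette alternate in sign.

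Follow the four interfaces that leave the plaquette across its four bonds. Suppose one of them returns before reaching distance $R$. Then it either separates the two $+$ corners or joins the two bonds at a $-$ corner. The first case is impossible, because the rest of the cycle connects the $+$ corners. In the second case the $+$ side of the interface reroutes the cycle around $p$, which is also impossible.

The four interfaces therefore give four edge-disjoint wall paths to distance $R$. By Lemma 3, $1-\Pi_L\le L^2\exp(-c\sigma^{-10/3})$, which proves (a). ∎

For part (b), let each centre be $+$ with probability $s$, independently, and call the joint law $P_s$. At $s=1/2$ the two signs play the same role. We will show that lowering $s$ makes the $+$ paths short. This is the enhancement strategy of Aizenman and Grimmett [13]; for the pure Ising model above $T_c$ the corresponding result is due to Higuchi [14]. The difficulty here is that changing a field can trigger an avalanche, and that the cost of preventing this must be controlled.

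We use the Russo–Seymour–Welsh theorem of Köhler-Schindler and Tassion (Theorem 1 and Comment 1 of Ref. [15]). It concerns positively associated planar percolation that is invariant under the symmetries of $\mathbb Z^2$. A positive lower bound on crossing a rectangle the short way implies one on crossing rectangles of the same width the long way. The new bound depends only on the old one and on the aspect ratios.

Consider a $3r\times r$ rectangle and its $r$-neighbourhood $W$. Call a long $+$ crossing *forced* if it occurs in $S^-_W$. It then occurs in every ground state on a region containing $W$, and it depends only on the fields and centres in $W$. Forced $-$ crossings are defined symmetrically.

**Lemma 4.** *Under $P_{1/2}$, a forced crossing has probability at least $e^{-C(1+\sigma^{-2})}$ for all $r\ge C$, and at least $c$ for $r\ge C\xi^2$.*

*Proof.* The first part is related to the perturbation arguments of Refs. [3,4], which concern disagreement paths. Let $t=\lfloor r/12\rfloor$ and $\lambda=26/t$. In $\Lambda_{6t}$, let $S$ be the ground state with fields $h-\lambda$ and $+$ boundary. Let $S'$ be the one with fields $h+\lambda$ and $-$ boundary. Then $S'$ has the law of $-S$. We claim that, with probability at least $1/200$, $S'$ has a $+$ path of diameter at least $t$.

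Define $V_i$ and $U_i$ as the spins at $i$ in the analogues of $S$ and $S'$ on $\Lambda_t(i)$. The set $Z=\{V=+,\,U=-\}$ has a translation-invariant law.

Suppose all $+$ domains of $S'$ and all $-$ domains of $S$ have diameter less than $t$. By restriction and monotonicity, $S'=U$ and $S=V$ on $\Lambda_{5t}$. Apply (3) to $X=Z\cap\Lambda_j$ and sum over $4t\le j<5t$. This gives
$$26\,|Z\cap\Lambda_t|\le|Z\cap(\Lambda_{5t}\setminus\Lambda_{4t})|. \tag{6}$$
The two sides depend on disjoint sets of fields, and the ring on the right is covered by 25 translates of $\Lambda_t$. Let $z$ be the least integer with $P(|Z\cap\Lambda_t|>z)\le1/50$.

If $z\ge1$, the left side of (6) is at least $26z$ with probability above $1/50$. Independently, the right side is at most $25z$ with probability at least $1/2$. So (6) fails with probability at least $1/100$, and the claim follows by symmetry.

If $z=0$, then $S'\ge U\ge V\ge S$ on $\Lambda_t$ with probability at least $49/50$. Let $q$ be the probability that $S'$ has a horizontal $+$ crossing of $\Lambda_t$. By duality and symmetry, $S$ has one with probability $1-q$. Hence $1-q\le q+1/50$, and the claim follows again.

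Now let $Y_i$ be the spin at $i$ in the ground state on $\Lambda_{12t}(i)$ with fields $h+\lambda$ and $-$ boundary. Together with the centres, $Y$ is invariant and positively associated, and $Y\ge S'$ on $\Lambda_{6t}$. A path of diameter $t$ in $\Lambda_{6t}$ crosses, the short way, one of boundedly many rectangles of size comparable to $t$. By Ref. [15], $Y$ crosses our $3r\times r$ rectangle the long way with probability at least $c$.

On that rectangle $Y$ lies below $S_W^-$ computed with the fields $h+\lambda$. The Cauchy–Schwarz inequality for the Gaussian densities removes the shift:
$$P_{1/2}(\text{forced crossing})\ge c^2e^{-\lambda^2|W|/\sigma^2}\ge c^2e^{-C/\sigma^2}.$$

For the second part, the infinite-volume ground state crosses squares with probability $1/2$. By Ref. [15] it crosses our rectangle with probability at least $c$. It differs there from $S_W^-$ with probability at most $Cr^2b(r)$, which is less than $c/2$ for $r\ge C\xi^2$. ∎

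From now on $S=S^+_{\Lambda_{4n}}$. Let $I$ be the set of vertices joined by $+$ paths to $\Lambda_n$, and $O$ the set of those joined to the exterior of $\Lambda_{4n}$. Let $\mathcal A$ be the event that $I$ and $O$ intersect. A centre is *pivotal* if its sign decides $\mathcal A$. Russo's formula reads
$$\frac{d}{ds}P_s(\mathcal A)=\sum_pP_s(p\text{ is pivotal}).$$

**Lemma 5.** *Let $M$ be large, $n\ge M^4$ and $\frac12-M^{-2}\le s\le\frac12$. Let $z$ be a site within $10M$ of $\Lambda_{3n}\setminus\Lambda_{2n}$. Then*
$$P_s\big(\mathcal A\text{ fails, and both }I\text{ and }O\text{ meet }\Lambda_{10M}(z)\big)\le K\sum_{|p-z|\le CM}P_s(p\text{ is pivotal}),$$
*where $K=M^{C_2}\xi^{C_2(1+\sigma^{-2})}$ and $C_2$ is universal.*

*Proof. Step 1: bounded changes.* Suppose each realization of an event $E$ can be turned into a sign configuration in $E'$ by changing signs on a fixed bounded set. Then
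$$P_s(E)\le e^{C(1+\sigma^{-2})}P_s(E').$$
To see this, enlarge the set by its neighbours and condition on all variables outside it. If $E$ is still possible, choose a realization of it and the corresponding configuration in $E'$. Impose the desired spins on the enlarged set by fields of modulus greater than 4, and impose the desired centres. The spins outside do not change, because the added layer keeps its signs.

*Step 2: making a centre pivotal.* Suppose $\mathcal A$ fails and both $I$ and $O$ meet a square $Q$ of side at least 3. We show that the signs in $Q$ can be changed so that a centre becomes pivotal.

Let $x',y'$ be the first sites of $Q$ on $+$ paths from $\Lambda_n$ and from the exterior. They are distinct and not neighbours. Make all other boundary sites of $Q$ negative. Then $\mathcal A$ holds exactly when $x'$ and $y'$ are joined through the interior of $Q$.

Choose a diagonal lattice line strictly separating $x'$ from $y'$. If one of them is a corner of $Q$, use the line through its two neighbours in $Q$. Make the interior vertices on the line $-$ and all other interior vertices $+$. No edge jumps over the line, so $\mathcal A$ fails.

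Now switch the centres on the line to $+$, one at a time. At the end $x'$ and $y'$ are joined. In the corner case the whole interior is $+$. Otherwise, the centres of all non-corner plaquettes are connected, because the line contains at most one end of any bond. Some centre was therefore pivotal when it was switched.

*Step 3: an empty region.* Use Euclidean distances and put $\eta=1/100$. Choose sites $x\in I$ and $y\in O$ minimizing $|x-y|+\eta|x-z|+\eta|y-z|$. Both lie within $CM$ of $z$. With $d=|x-y|$, all sites $x'\in I$ and $y'\in O$ satisfy
$$|x'-y|+\eta|x'-x|\ge d,\qquad |y'-x|+\eta|y'-y|\ge d. \tag{7}$$
Let $E_{xy}$ be the event that $\mathcal A$ fails, $x\in I$, $y\in O$ and (7) holds. There are at most $CM^4$ pairs, so it suffices to bound each $P_s(E_{xy})$. Fix a large universal $\kappa$. If $d\le100\kappa$, Steps 1 and 2 give the bound. Assume $d>100\kappa$.

Let $\tau(v)=\min(|v-x|,|v-y|)$. Take the rhombus with diagonal $[x,y]$ and angles $60^\circ$ at $x$ and $y$. Let $\Gamma_-$ be the boundary of its part where $\tau\ge\kappa$. Let $\Gamma_+$ be the part of $[x,y]$ where $\tau\ge2\kappa$. Define $W_\pm$ as the union of the discs of radius $\tau(v)/10$ around the points $v\in\Gamma_\pm$.

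For $v\in\Gamma_-$ and $v'\in\Gamma_+$ we have $|v-v'|\ge\tau(v)/2$. Hence $W_+$ lies inside $\Gamma_-$ and is disjoint from $W_-$.

Let $\Omega$ be the union of $W_-$ and the region inside $\Gamma_-$. A point $v$ in the half of the rhombus nearer to $x$ has $\tau(v)\le d/\sqrt3$ and $|v-y|\le d-\tau(v)/\sqrt3$, and symmetrically in the other half. By (7), neither $I$ nor $O$ meets $\Omega$ on the event $E_{xy}$.

*Step 4: a shielded path.* Cover $\Gamma_\pm$ by chains of overlapping rectangles whose size near $v$ is a small fixed multiple of $\tau(v)$, with neighbourhoods contained in $W_\pm$. This takes a bounded number of rectangles at each dyadic scale. Similar chains serve as bridges in Ref. [16].

Let $F_\pm$ be the event that all rectangles along $\Gamma_\pm$ have forced $\pm$ crossings. On $F_-$ a $-$ circuit in $W_-$ surrounds $W_+$. On $F_+$ a $+$ path in $W_+$ comes within $3\kappa$ of both $x$ and $y$. Lemma 4 and Harris's inequality give
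$$P_s(F_\pm)\ge M^{-C}\xi^{-C(1+\sigma^{-2})}. \tag{8}$$
Passing from $1/2$ to $s$ costs only a bounded factor here, because at most $CM^2$ centres are involved.

Fix all variables outside $\Omega$. Then $E_{xy}$ is decreasing in the variables inside $\Omega$. Indeed, lowering a field there flips only a connected set of $+$ spins containing that site. On $E_{xy}$ this set is disjoint from $I$ and $O$, which therefore stay unchanged. The same is true of turning a centre to $-$. Harris's inequality gives
$$P_s(E_{xy}\cap F_-)\ge P_s(E_{xy})P_s(F_-).$$

On $F_-$ the circuit is $-$ whatever the variables in $W_+$ are. The configuration outside the circuit, which determines $I$ and $O$, does not depend on those variables either. Hence
$$P_s(E_{xy}\cap F_-\cap F_+)\ge P_s(E_{xy})P_s(F_-)P_s(F_+). \tag{9}$$

On the event on the left, make $\Lambda_{4\kappa}(x)$ positive. By (7), $O$ has no site within $d/2$ of $x$, so $\mathcal A$ still fails. But $I$ now contains the forced $+$ path, and so meets $\Lambda_{4\kappa}(y)$. Apply Step 2 to this last square. Step 1, together with (8) and (9), proves the lemma. ∎

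The last tool is the two-function inequality of O'Donnell, Saks, Schramm and Servedio [17], whose proof applies to any product measure. Let $f,g$ be indicator functions of independent variables. Suppose an algorithm determines $f$ and reads variable $j$ with probability $\delta_j$. Then
$$\operatorname{Cov}(f,g)\le\sum_j\delta_j\,P(\text{resampling }j\text{ changes }g). \tag{10}$$

*Proof of part (b).* Let $M\ge C\xi^2$, and let $n$ and $s$ be as in Lemma 5. As variables we take $M\times M$ blocks with their fields and centres. Put $\hat S_i=S^+_{\Lambda_M(i)}(i)$ and $\beta=Cn^2b(M)$. Except with probability $\beta$, we have $\hat S=S$ on $\Lambda_{4n-M}$.

Let $g$ be the indicator of $\mathcal A$, and $f$ the indicator that $\hat S$ has a $+$ crossing of $\Lambda_{3n}\setminus\Lambda_{2n}$. By Lemma 4, this annulus contains a forced $-$ circuit with probability at least $c$. Also $g\le f$ when $\hat S=S$. Therefore
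$$\operatorname{Cov}(f,g)\ge cP_s(\mathcal A)-2\beta .$$

To determine $f$, choose $k$ uniformly in $(2n,3n]$. Explore, within the annulus, the $+$ clusters of $\hat S$ that meet the boundary of $\Lambda_k$. Only blocks within $3M$ of the annulus are read.

A given block is within $2\sqrt n$ of that boundary with probability at most $Cn^{-1/2}$. Otherwise it is read only if a $+$ path runs from its $3M$-neighbourhood to distance $\sqrt n$. Forced $-$ circuits in $c\ln n$ disjoint annuli have independent chances to block such a path. Thus $\delta_j\le Cn^{-c_2}+\beta$, with $c_2$ universal.

Consider a ring of sites at distance $2M$ from a block. Except with probability $\beta$, every site $i$ of the ring has the same spin in $S^+_{\Lambda_M(i)}$ and $S^-_{\Lambda_M(i)}$. Resampling the block then changes nothing outside the ring. If it changes $g$, the configuration in which $\mathcal A$ fails belongs to the event of Lemma 5. Summing in (10),
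$$P_s(\mathcal A)\le CK(n^{-c_2}+\beta)\,\frac{d}{ds}P_s(\mathcal A)+Cn^2\beta .$$
Integrate over $\frac12-M^{-2}\le s\le\frac12$. Since $P_s(\mathcal A)$ increases with $s$,
$$P_0(\mathcal A)\le CM^2K(n^{-c_2}+\beta)+Cn^2\beta. \tag{11}$$

Choose $n=M^\gamma$, where $\gamma\ge4$ is an integer with $c_2\gamma\ge C_2+4$. Choose $M=\lceil\xi^{C_3(1+\sigma^{-2})}\rceil$ with $C_3\ge C_2$. Then $K\le M^{C_2+1}$ and $b(M)\le e^{1-\sqrt M}$. The right side of (11) is at most $C/M$. Since $\xi\ge2$, it is below any prescribed constant when $C_3$ is large.

Take $\ell\ge n^2$. A uniform field $|H|\le\sigma/\ell$ changes the law of the fields in $\Lambda_{4n}$ by at most $C/n$ in total variation, so $P_0(\mathcal A)$ remains small.

If a $+$ domain of any ground state leads from $\Lambda_n(i)$ out of $\Lambda_{4n}(i)$, the translate of $\mathcal A$ to $i$ occurs at $s=0$, by monotonicity. Translates on disjoint boxes are independent. Counting paths of boxes on the grid $n\mathbb Z^2$ bounds the probability of reaching distance $r$ by $Ce^{-cr/n}$. The same holds for $-$ domains, and (b) follows. ∎

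We can now compare with the numerical studies. Let $m$ be the magnetization per spin on the torus, and let brackets denote the average over the fields. If $\Lambda_r(i)$ and $\Lambda_r(j)$ are disjoint, monotonicity gives $\langle S_iS_j\rangle\le(1+b(r))^2-1$. Hence $\langle m^2\rangle\le3b(r)+Cr^2/L^2$. Taking $r\approx\sqrt L$ and using Ref. [5], we see that $\langle m^2\rangle\to0$ at weak disorder as soon as $\sigma(\ln L)^{3/4}\to\infty$. The extrapolation of Ref. [7] to a positive $\sigma_c$ therefore cannot describe the limit of large $L$.

The Theorem shows that a finite system has a second, well separated crossover. Throughout the range
$$(\ln L)^{-3/4}\ll\sigma\le c\,(\ln L)^{-3/10}$$
the magnetization tends to zero, and yet a domain spans the torus with probability tending to one. These are the features of the phase described in Ref. [8]. By part (b) this phase disappears at every fixed $\sigma$ as $L\to\infty$, but by part (a) its edge drifts to zero no faster than $(\ln L)^{-3/10}$.

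References [8,9] also propose that the uniform field $H_c(\sigma)$ needed for percolation vanishes below a positive disorder. Part (b) gives
$$H_c(\sigma)\ge\sigma\,\xi^{-C(1+\sigma^{-2})}>0\quad\text{for every }\sigma>0,$$
in agreement with the numerical conclusion of Ref. [10]. Our constants are not optimized, so the bounds make no quantitative prediction at the sizes that have been simulated.

In conclusion, the ground state of the Gaussian RFIM on the square lattice has no spanning transition at positive disorder. Spanning nevertheless survives up to a length of at least $\exp(c\sigma^{-10/3})$, which exceeds every fixed power of the magnetic breakup length as $\sigma\to0$. The upper bound in (1) shows that the exponent $10/3$ is exact if $\xi$ has the form asked about in Ref. [5].
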